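\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Lat}{\mathfrak{L}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\dT}{\mathfrak{d}_{T}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Lieb--Robinson Bounds for Multi--Commutators\\ from a Single Gr\"onwall Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self--contained proof of the Lieb--Robinson bounds for
multi--commutators of Bru and de Siqueira Pedra. The difference between two
finite--volume dynamics is shown to satisfy a closed scalar Gr\"onwall
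inequality. This one estimate yields both the infinite--volume dynamics and the
local expansion on which the multi--commutator bounds rest. The proof uses no
Lieb--Robinson bound for commutators, no sum over chains of interactions and no
semigroup theory. It covers autonomous and non--autonomous lattice fermions at
once, under the original hypotheses, and halves the rate of exponential growth
in time.
\end{abstract}

\noindent\textbf{MSC2010:} (Primary) 82C10, 82C20; (Secondary) 34G10

\tableofcontents

\section{Introduction}

\emph{Lieb--Robinson bounds} \cite{LR} quantify how nearly a time--evolved local
observable commutes with a distant one. Their form for interactions of infinite
range goes back to \cite{HK,NS,NOS}. In view of response theory, Bru and de
Siqueira Pedra \cite{BP} extended them to \emph{multi--commutators} of any order,
for interacting fermions on $\mathbb{Z}^{d}$. The central results of that work
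are \cite[Theorems 4.10, 4.11 and 5.4]{BP}, and their proof has four stages:
\begin{itemize}
\item[(a)] The bound for commutators is derived by iterating an integral
inequality and summing over chains of overlapping sets.
\item[(b)] In the interaction picture, that bound is inserted into Duhamel's
formula. A second summation then controls the difference between two
finite--volume dynamics.
\item[(c)] Cubes with different centers are shown to give the same limiting
dynamics. This is done by the Trotter--Kato theorem in the autonomous case, and
by another use of (a) in the non--autonomous one.
\item[(d)] Each evolved observable is written as a telescoping series of local
elements, and the non--zero terms of the multi--commutator are indexed by trees.
\end{itemize}

Later work shortens parts of this route. Nachtergaele, Sims and Young
\cite[Theorem 3.4]{NSY} carry out (b) for spin systems in arbitrary volumes, which
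makes (c) immediate; see \cite{NSYf} for the commutator bound for fermions. For
spin systems, there are also recent proofs of (a) through an adaptive Dyson
expansion \cite{RWW} and through the Combes--Thomas estimate \cite{BLPS}. In
\cite{BP,NSY}, as in the review \cite[Proposition 4.3]{CLY}, the comparison of two
dynamics is deduced from a commutator estimate that has to be proven first.

We show that this detour is unnecessary. The Heisenberg equation of a local
observable is driven by the evolved interaction terms that touch its support, and
these are again evolved local observables. The error made by shrinking the volume
is therefore controlled by errors of the same kind at earlier times. After
division by a suitable weight, the largest such error $w$ obeys
\[
w(t)\leq 2\alpha \int_{s}^{t}\bigl(1+\D\,w(r)\bigr)\,\mathrm{d}r\ ,
\]
where $\alpha$ is the norm of the interaction and $\D$ the convolution constant
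of the decay function. This inequality replaces stages (a)--(c). The usual
Lieb--Robinson bound, with its usual constants, becomes a by--product
(Remark \ref{rem LR}).

Estimates of the type of our Lemma \ref{lem comparison} are known
\cite[Lemma 4.4]{BP}, \cite[Theorem 3.4]{NSY}. What we contribute is their direct
proof, which we have not found in the literature on quantum lattice systems. Two
of its devices belong to the standard proof of (a), see \cite{NOS,NSYf}: evolving
backwards inside the support of the observable, and removing a commutator term
by a unitary conjugation. Comparing truncated dynamics through an integral
inequality is customary for classical oscillator lattices, see, e.g., \cite{BM}.
Stage (d), including the sharing of decay among the bonds of a tree, is due to
\cite{BP}. It is short, and we prove it in full.

The main results are Theorems \ref{thm I} and \ref{thm II}. They contain
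\cite[Theorems 4.10, 4.11 and 5.4]{BP}, with the factor
$2\alpha|t|\e^{4\D\alpha|t|}$ appearing there replaced by the smaller one
$\D^{-1}(\e^{2\D\alpha|t|}-1)$. The paper is organized as follows:
\begin{itemize}
\item Section \ref{sec setting} fixes the algebra, the interactions and the
finite--volume dynamics.
\item Section \ref{sec comparison} proves the comparison lemma and the existence
of the infinite--volume dynamics.
\item Section \ref{sec multi} deduces the bounds for multi--commutators and the
tree--decay bounds.
\end{itemize}
Apart from elementary facts on $C^{\ast}$--algebras and linear ordinary
differential equations, only Gr\"onwall's lemma is taken for granted.

\begin{notation}
We write $\Vert\cdot\Vert$ for the $C^{\ast}$--norm and $|\cdot|$ for the Euclidean
norm. The letters $X,Y,Z,\Lambda,\Lambda'$ always stand for finite subsets of
$\Lat\doteq\mathbb{Z}^{d}$. For $n\in\mathbb{N}_{0}$, $\Lambda_{n}$ is the cube
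$\{-n,\ldots,n\}^{d}$.
\end{notation}

\section{Algebraic Setting for Lattice Fermions}\label{sec setting}

\subsection{The CAR Algebra}

Let $\U$ be the unital $C^{\ast}$--algebra generated by elements
$\{a_{x}\}_{x\in\Lat}$ obeying the canonical anti--commutation relations (CAR). The
unit and $\{a_{x}\}_{x\in X}$ generate a finite dimensional $\ast$--subalgebra
$\U_{X}$, and the union of these subalgebras is dense in $\U$. The \emph{even}
elements, i.e., those fixed by the automorphism $a_{x}\mapsto-a_{x}$, form the
subalgebra $\U^{+}$. Translations are the automorphisms given by
$\chi_{x}(a_{y})=a_{x+y}$. The CAR enter only through the property
\begin{equation}\label{locality}
[A,B]=0\ ,\qquad A\in\U^{+}\cap\U_{X},\ B\in\U_{Y},\ X\cap Y=\emptyset\ .
\end{equation}
Everything below thus applies to quantum spin systems as well, with all elements
regarded as even.

\subsection{Short--Range Interactions and Finite--Volume Dynamics}

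As in \cite{NOS,BP}, fix a non--increasing function
$\F:[0,\infty)\rightarrow(0,\infty)$ with $\sum_{x\in\Lat}\F(|x|)<\infty$ and with a
finite convolution constant $\D$, so that
\begin{equation}\label{convolution}
\sum_{z\in\Lat}\F(|x-z|)\F(|z-y|)\leq\D\,\F(|x-y|)\ ,\qquad x,y\in\Lat\ .
\end{equation}
An \emph{interaction} is a family of self--adjoint elements
$\Psi_{Z}\in\U^{+}\cap\U_{Z}$ with $\Psi_{\emptyset}=0$. A \emph{potential} is a
family of self--adjoint elements $\mathbf{V}_{x}\in\U^{+}\cap\U_{\{x\}}$. Throughout,
$\Psi^{(t)}$ and $\mathbf{V}^{(t)}$, $t\in\mathbb{R}$, are interactions and potentials
such that each of the maps $t\mapsto\Psi_{Z}^{(t)}$ and $t\mapsto\mathbf{V}_{x}^{(t)}$
is continuous and
\begin{equation}\label{alpha}
\alpha\doteq\sup_{t\in\mathbb{R}}\ \sup_{x,y\in\Lat}\ \frac{1}{\F(|x-y|)}
\sum_{Z\supseteq\{x,y\}}\Vert\Psi_{Z}^{(t)}\Vert<\infty\ .
\end{equation}
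No bound is imposed on the potentials. These are the hypotheses of
\cite[Theorem 5.4]{BP}, where $\alpha$ is written $\Vert\Psi\Vert_{\infty}$. The
autonomous case is that of constant families, and then $\alpha$ is the norm
$\Vert\Psi\Vert_{\mathcal{W}}$ of \cite{BP}.

The Hamiltonian of the region $\Lambda$ is
\[
H_{\Lambda}^{(t)}\doteq\sum_{Z\subseteq\Lambda}\Psi_{Z}^{(t)}
+\sum_{x\in\Lambda}\mathbf{V}_{x}^{(t)}\ .
\]
The linear equation $\partial_{t}U_{t,s}=-iH_{\Lambda}^{(t)}U_{t,s}$,
$U_{s,s}=\mathbf{1}$, has a unitary solution in $\U^{+}\cap\U_{\Lambda}$. The
\emph{finite--volume dynamics} $\tau_{t,s}^{\Lambda}(B)\doteq U_{t,s}^{\ast}BU_{t,s}$
is a norm--continuous family of $\ast$--automorphisms of $\U$ that preserve
$\U_{\Lambda}$ and $\U^{+}$. It satisfies
$\tau_{t,s}^{\Lambda}=\tau_{r,s}^{\Lambda}\circ\tau_{t,r}^{\Lambda}$ and
\begin{equation}\label{evolution}
\partial_{t}\tau_{t,s}^{\Lambda}(B)=\tau_{t,s}^{\Lambda}\bigl(i[H_{\Lambda}^{(t)},B]\bigr)\ ,
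\qquad
\partial_{s}\tau_{t,s}^{\Lambda}(B)=-i\bigl[H_{\Lambda}^{(s)},\tau_{t,s}^{\Lambda}(B)\bigr]\ .
\end{equation}

\section{Comparison and Existence of Dynamics}\label{sec comparison}

All our bounds depend on time through the function
\begin{equation}\label{gamma}
\gamma(t)\doteq\D^{-1}\bigl(\e^{2\D\alpha|t|}-1\bigr)
\leq2\alpha|t|\,\e^{2\D\alpha|t|}\ ,\qquad t\in\mathbb{R}\ .
\end{equation}

\begin{lemma}[Comparison of finite--volume dynamics]\label{lem comparison}
For $X\subseteq\Lambda\subseteq\Lambda'$, $B\in\U_{X}$ and $s,t\in\mathbb{R}$,
\[
\bigl\Vert\tau_{t,s}^{\Lambda'}(B)-\tau_{t,s}^{\Lambda}(B)\bigr\Vert
\leq\gamma(t-s)\,\Vert B\Vert\sum_{x\in X}\ \sum_{y\in\Lambda'\setminus\Lambda}\F(|x-y|)\ .
\]
\end{lemma}

\begin{proof}
Assume $\Lambda\neq\Lambda'$ and $t\geq s$. (For $t\leq s$, exchange the limits of
all integrals.) Abbreviate $\sigma_{r}\doteq\tau_{r,s}^{\Lambda}$ and
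$\sigma_{r}'\doteq\tau_{r,s}^{\Lambda'}$, and introduce the weights
\[
g(z)\doteq\sum_{y\in\Lambda'\setminus\Lambda}\F(|z-y|)>0\ ,\qquad
g(Z)\doteq\sum_{z\in Z}g(z)\ .
\]
We must show that the continuous function
\[
w(r)\doteq\max_{\emptyset\neq Z\subseteq\Lambda}\ \ \max_{C\in\U_{Z},\,\Vert C\Vert=1}
\frac{\Vert\sigma_{r}'(C)-\sigma_{r}(C)\Vert}{g(Z)}
\]
satisfies $w(t)\leq\gamma(t-s)$. Take any non--empty $X\subseteq\Lambda$ and
$B\in\U_{X}$ with $\Vert B\Vert=1$.

\smallskip\noindent\textbf{1.} Let $K_{r}$ be the sum of the $\Psi_{Z}^{(r)}$ over all
$Z\subseteq\Lambda$ that meet both $X$ and its complement. Define $K_{r}'$ in the
same way from $\Lambda'$, and set
\[
A_{r}\doteq\sigma_{r}\bigl(\tau_{t,r}^{X}(B)\bigr)\ ,\qquad
A_{r}'\doteq\sigma_{r}'\bigl(\tau_{t,r}^{X}(B)\bigr)\ .
\]
The element $H_{\Lambda}^{(r)}-H_{X}^{(r)}-K_{r}$ lies in
$\U^{+}\cap\U_{\Lambda\setminus X}$, so it commutes with $\tau_{t,r}^{X}(B)\in\U_{X}$.
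Hence (\ref{evolution}) gives $\partial_{r}A_{r}=i[\sigma_{r}(K_{r}),A_{r}]$, and
likewise $\partial_{r}A_{r}'=i[\sigma_{r}'(K_{r}'),A_{r}']$. If $W_{r}$ is the unitary
solution of $\partial_{r}W_{r}=i\sigma_{r}(K_{r})W_{r}$, $W_{s}=\mathbf{1}$, then
\[
\partial_{r}\bigl\{W_{r}^{\ast}(A_{r}'-A_{r})W_{r}\bigr\}
=iW_{r}^{\ast}\bigl[\sigma_{r}'(K_{r}')-\sigma_{r}(K_{r}),A_{r}'\bigr]W_{r}\ .
\]
Since $A_{s}'=A_{s}$ and $\Vert A_{r}'\Vert=1$, integration yields
\begin{equation}\label{duhamel}
\Vert\sigma_{t}'(B)-\sigma_{t}(B)\Vert=\Vert A_{t}'-A_{t}\Vert
\leq2\int_{s}^{t}\Bigl(\Vert K_{r}'-K_{r}\Vert
+\Vert(\sigma_{r}'-\sigma_{r})(K_{r})\Vert\Bigr)\mathrm{d}r\ .
\end{equation}

\noindent\textbf{2.} Every set $Z$ contributing to $K_{r}'-K_{r}$ contains a site of
$X$ and a site of $\Lambda'\setminus\Lambda$. By (\ref{alpha}),
\begin{equation}\label{source}
\Vert K_{r}'-K_{r}\Vert\leq\sum_{x\in X}\ \sum_{y\in\Lambda'\setminus\Lambda}\
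\sum_{Z\supseteq\{x,y\}}\Vert\Psi_{Z}^{(r)}\Vert\leq\alpha\,g(X)\ .
\end{equation}
Every set $Z$ contributing to $K_{r}$ contains a site of $X$ and lies in $\Lambda$,
so the definition of $w(r)$ applies to $\Psi_{Z}^{(r)}$. By (\ref{alpha}) and
(\ref{convolution}),
\begin{align}
\Vert(\sigma_{r}'-\sigma_{r})(K_{r})\Vert
&\leq w(r)\sum_{x\in X}\ \sum_{Z\ni x}\Vert\Psi_{Z}^{(r)}\Vert\sum_{z\in Z}g(z)\notag\\
&\leq\alpha\,w(r)\sum_{x\in X}\ \sum_{z\in\Lat}\F(|x-z|)\,g(z)
\ \leq\ \alpha\D\,w(r)\,g(X)\ .\label{feedback}
\end{align}

\noindent\textbf{3.} Insert (\ref{source})--(\ref{feedback}) into (\ref{duhamel}),
divide by $g(X)$ and maximize over $X$ and $B$:
\[
w(t)\leq2\alpha\int_{s}^{t}\bigl(1+\D\,w(r)\bigr)\,\mathrm{d}r\ ,\qquad t\geq s\ .
\]
Gr\"onwall's lemma, applied to $1+\D w$, gives $1+\D w(t)\leq\e^{2\D\alpha(t-s)}$.
\end{proof}

The volumes in the lemma are arbitrary. The thermodynamic limit can therefore be
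taken along the net of all finite sets, directed by inclusion.

\begin{corollary}[Infinite--volume dynamics]\label{cor dynamics}
For all $B\in\U$, the limit $\tau_{t,s}(B)\doteq\lim_{\Lambda}\tau_{t,s}^{\Lambda}(B)$
exists, uniformly for bounded $|t-s|$. It defines a strongly continuous family of
$\ast$--automorphisms with $\tau_{t,s}=\tau_{r,s}\circ\tau_{t,r}$. In particular,
$\tau_{t,s}^{\Lambda_{n}+x}(B)\rightarrow\tau_{t,s}(B)$ as $n\rightarrow\infty$, for
every $x\in\Lat$.
\end{corollary}

\begin{proof}
For $B\in\U_{X}$ the net is Cauchy by Lemma \ref{lem comparison}, because
$\sum_{x\in X}\sum_{y\notin\Lambda}\F(|x-y|)\rightarrow0$ as $\Lambda$ grows. The maps
$\tau_{t,s}^{\Lambda}$ are isometries, so the convergence extends to all $B\in\U$.
The $\ast$--homomorphism property, the continuity in $(s,t)$ and the composition
law pass to the limit. The last of these shows that $\tau_{s,t}$ inverts
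$\tau_{t,s}$. Finally, any finite set lies in $\Lambda_{n}+x$ for all large $n$.
\end{proof}

Taking $x=0$ shows that $\tau_{t,s}$ is the dynamics of \cite[Corollary 5.2]{BP}. In
the autonomous case, $\tau_{t}\doteq\tau_{t,0}$ is the group of
\cite[Theorem 4.8 (i)]{BP}. No information on its generator will be needed.

\begin{remark}[Bounds for commutators]\label{rem LR}
The following consequence is not used below. Let $\partial_{\Psi}X$ be the set of
sites of $X$ that belong to some $Z\nsubseteq X$ with $\Psi_{Z}^{(r)}\neq0$ for some
$r$. Only such sites $x$ are needed in (\ref{source})--(\ref{feedback}). Putting
$w(r)\leq\gamma(r-s)$ back into (\ref{duhamel}) thus gives Lemma
\ref{lem comparison} with the sum over $x$ restricted to $\partial_{\Psi}X$. Now
take $B_{1}\in\U^{+}\cap\U_{X}$ and $B_{2}\in\U_{Y}$ with $X\cap Y=\emptyset$, and
$\Lambda\supseteq X$. Since $\tau_{t,s}^{\Lambda\setminus Y}(B_{1})$ commutes with
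$B_{2}$, comparing the volumes $\Lambda\setminus Y$ and $\Lambda$ yields
\[
\bigl\Vert[\tau_{t,s}^{\Lambda}(B_{1}),B_{2}]\bigr\Vert
\leq2\gamma(t-s)\Vert B_{1}\Vert\,\Vert B_{2}\Vert
\sum_{x\in\partial_{\Psi}X}\ \sum_{y\in Y}\F(|x-y|)\ .
\]
The same holds for $\tau_{t,s}$. This is the usual Lieb--Robinson bound, with the
constants of \cite[Theorems 4.3 and 5.1 (i)]{BP}.
\end{remark}

\section{Lieb--Robinson Bounds for Multi--Commutators}\label{sec multi}

\subsection{Tree Expansion}

The multi--commutator of order $k+1$ is
\[
[B_{k},\ldots,B_{1},B_{0}]^{(k+1)}\doteq[B_{k},[B_{k-1},\ldots[B_{1},B_{0}]\ldots]]\ .
\]
Fix $k\in\mathbb{N}$, radii $m=(m_{0},\ldots,m_{k})\in\mathbb{N}_{0}^{k+1}$ and sites
$x_{0},\ldots,x_{k}\in\Lat$. Let $\mathcal{T}_{k+1}$ be the set of trees on
$\{0,\ldots,k\}$ whose bonds are $\{\mathrm{P}(j),j\}$, $j=1,\ldots,k$, for some map
$\mathrm{P}$ with $0\leq\mathrm{P}(j)<j$. For $T\in\mathcal{T}_{k+1}$ and
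$n\in\mathbb{N}_{0}^{k+1}$, put
\[
\varkappa_{T}(n)\doteq\prod_{\{j,l\}\in T}
\mathbf{1}\bigl[(\Lambda_{n_{j}}+x_{j})\cap(\Lambda_{n_{l}}+x_{l})\neq\emptyset\bigr]\ .
\]
For integers $p>q\geq0$, define
\[
f(p,q)\doteq\sum_{z\in\Lambda_{q}}\ \sum_{y\in\Lambda_{p}\setminus\Lambda_{p-1}}\F(|z-y|)\ ,
\]
which is summable in $p$ because $\F$ is summable. For $J\subseteq\{1,\ldots,k\}$,
write $J^{c}\doteq\{0,\ldots,k\}\setminus J$. Let $N_{J}$ consist of all
$n\in\mathbb{N}_{0}^{k+1}$ with $n_{j}>m_{j}$ on $J$ and $n_{j}=m_{j}$ on $J^{c}$. Given
numbers $c_{1},\ldots,c_{k}\geq0$, set
\begin{equation}\label{remainder}
\Re_{T}(c)\doteq\sum_{\emptyset\neq J\subseteq\{1,\ldots,k\}}\ \sum_{n\in N_{J}}
\varkappa_{T}(n)\prod_{j\in J}c_{j}\,f(n_{j},m_{j})\ .
\end{equation}

The remainder $\Re_{T,\alpha}$ of \cite[Theorems 4.10 and 5.4]{BP} is exactly
(\ref{remainder}) with
\begin{equation}\label{BP constants}
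c_{j}=2\alpha|s_{j}-s|\,\e^{4\D\alpha|s_{j}-s|}\ ,
\end{equation}
where $s=0$ in the autonomous case. (There, $J$ is written as the range of an
increasing map $\pi:\{\ell,\ldots,k\}\rightarrow\{1,\ldots,k\}$.) By (\ref{gamma}),
this choice is allowed in the next theorem.

\begin{theorem}[Bounds for multi--commutators -- Part I]\label{thm I}
Let $s,s_{1},\ldots,s_{k}\in\mathbb{R}$, $B_{0}\in\U_{\Lambda_{m_{0}}}$, and
$B_{j}\in\U^{+}\cap\U_{\Lambda_{m_{j}}}$ for $j\in\{1,\ldots,k\}$. Then, for any
$c_{j}\geq\gamma(s_{j}-s)$,
\begin{multline*}
\Bigl\Vert\bigl[\tau_{s_{k},s}\circ\chi_{x_{k}}(B_{k}),\ldots,
\tau_{s_{1},s}\circ\chi_{x_{1}}(B_{1}),\chi_{x_{0}}(B_{0})\bigr]^{(k+1)}\Bigr\Vert\\
\leq2^{k}\prod_{j=0}^{k}\Vert B_{j}\Vert\sum_{T\in\mathcal{T}_{k+1}}
\bigl(\varkappa_{T}(m)+\Re_{T}(c)\bigr)\ .
\end{multline*}
\end{theorem}

\begin{proof}
For $j\geq1$ and $p>m_{j}$, let
\[
b_{j}(m_{j})\doteq\tau_{s_{j},s}^{\Lambda_{m_{j}}+x_{j}}\circ\chi_{x_{j}}(B_{j})\ ,\qquad
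b_{j}(p)\doteq\bigl(\tau_{s_{j},s}^{\Lambda_{p}+x_{j}}
-\tau_{s_{j},s}^{\Lambda_{p-1}+x_{j}}\bigr)\circ\chi_{x_{j}}(B_{j})\ .
\]
Then $b_{j}(p)\in\U^{+}\cap\U_{\Lambda_{p}+x_{j}}$ for all $p\geq m_{j}$. Lemma
\ref{lem comparison} with $X=\Lambda_{m_{j}}+x_{j}$ gives
\begin{equation}\label{pieces}
\Vert b_{j}(m_{j})\Vert=\Vert B_{j}\Vert\ ,\qquad
\Vert b_{j}(p)\Vert\leq c_{j}\,f(p,m_{j})\,\Vert B_{j}\Vert\quad(p>m_{j})\ .
\end{equation}
So $\sum_{p\geq m_{j}}b_{j}(p)$ converges absolutely, and by Corollary
\ref{cor dynamics} its sum is $\tau_{s_{j},s}\circ\chi_{x_{j}}(B_{j})$. By
multilinearity, the multi--commutator to be estimated equals
\[
\sum_{J\subseteq\{1,\ldots,k\}}\ \sum_{n\in N_{J}}
\bigl[b_{k}(n_{k}),\ldots,b_{1}(n_{1}),\chi_{x_{0}}(B_{0})\bigr]^{(k+1)}\ .
\]
By (\ref{locality}), a term vanishes unless, for every $j\geq1$, the cube
$\Lambda_{n_{j}}+x_{j}$ meets $\Lambda_{n_{l}}+x_{l}$ for some $l<j$. Choosing such an
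$l$ as $\mathrm{P}(j)$ produces a tree $T\in\mathcal{T}_{k+1}$ with
$\varkappa_{T}(n)=1$. The norm of each term is therefore at most
\[
2^{k}\,\Vert B_{0}\Vert\prod_{j=1}^{k}\Vert b_{j}(n_{j})\Vert
\sum_{T\in\mathcal{T}_{k+1}}\varkappa_{T}(n)\ .
\]
Insert (\ref{pieces}) and sum. The set $J=\emptyset$ contributes $\varkappa_{T}(m)$,
and the other sets contribute $\Re_{T}(c)$.
\end{proof}

\subsection{Decay in Space}

To turn Theorem \ref{thm I} into decay in the distances $|x_{j}-x_{l}|$, we use one
of two conditions, each with a parameter $\varsigma>0$:
\begin{itemize}
\item \emph{Polynomial decay.} For $q\in\{m_{1},\ldots,m_{k}\}$, there is
$\mathbf{u}_{\cdot,q}\in\ell^{1}(\mathbb{N})$ with
\begin{equation}\label{poly}
f(p,q)\leq\mathbf{u}_{p,q}\,(1+p)^{-\varsigma}\ ,\qquad p>q\ .
\end{equation}
\item \emph{Exponential decay.} For $q\in\{m_{1},\ldots,m_{k}\}$, there is
$\mathbf{C}_{q}>0$ with
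\begin{equation}\label{expo}
f(p,q)\leq\mathbf{C}_{q}\,\e^{-2\varsigma p}\ ,\qquad p>q\ .
\end{equation}
\end{itemize}
In \cite{BP}, the same bounds are required of
$|\Lambda_{p}\setminus\Lambda_{p-1}|\sum_{z\in\Lambda_{q}}
\max_{y\in\Lambda_{p}\setminus\Lambda_{p-1}}\F(|z-y|)$, which is at least $f(p,q)$. The
hypotheses made there thus imply ours.

Let $\dT(j)\geq1$ be the degree of the vertex $j$ in $T$, and
$\dT(j,l)\doteq\max\{\dT(j),\dT(l)\}$. Define
\[
E_{T}^{\mathrm{pol}}\doteq\prod_{\{j,l\}\in T}
\frac{1}{(1+|x_{j}-x_{l}|)^{\varsigma/\dT(j,l)}}\ ,\qquad
E_{T}^{\mathrm{exp}}\doteq\prod_{\{j,l\}\in T}
\exp\Bigl(-\frac{\varsigma|x_{j}-x_{l}|}{\sqrt{d}\,\dT(j,l)}\Bigr)\ .
\]
With the choice (\ref{BP constants}) and $s=0$, the following is
\cite[Theorem 4.11]{BP}.

\begin{theorem}[Bounds for multi--commutators -- Part II]\label{thm II}
Let $T\in\mathcal{T}_{k+1}$ and $c_{1},\ldots,c_{k}\geq0$.

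\noindent\emph{(i)} Polynomial decay: Under (\ref{poly}),
\[
\Re_{T}(c)\leq d^{\frac{\varsigma k}{2}}E_{T}^{\mathrm{pol}}
\sum_{\emptyset\neq J\subseteq\{1,\ldots,k\}}\ \prod_{j\in J}
c_{j}\Vert\mathbf{u}_{\cdot,m_{j}}\Vert_{\ell^{1}(\mathbb{N})}
\prod_{j\in J^{c}}(1+m_{j})^{\varsigma}\ .
\]
\emph{(ii)} Exponential decay: Under (\ref{expo}),
\[
\Re_{T}(c)\leq E_{T}^{\mathrm{exp}}
\sum_{\emptyset\neq J\subseteq\{1,\ldots,k\}}\ \prod_{j\in J}
\frac{c_{j}\mathbf{C}_{m_{j}}\e^{-\varsigma m_{j}}}{\e^{\varsigma}-1}
\prod_{j\in J^{c}}\e^{\varsigma m_{j}}\ .
\]
\end{theorem}

\begin{proof}
Let $\phi(r)\doteq\varsigma\ln(1+r)$ in case (i) and $\phi(r)\doteq\varsigma r$ in case
(ii). In both cases $\phi$ is non--negative, increasing and subadditive on
$[0,\infty)$. If $\varkappa_{T}(n)=1$, then each bond $\{j,l\}\in T$ satisfies
$|x_{j}-x_{l}|\leq\sqrt{d}\,(n_{j}+n_{l})$, whence
\[
\frac{\phi(|x_{j}-x_{l}|/\sqrt{d})}{\dT(j,l)}
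\leq\frac{\phi(n_{j})}{\dT(j)}+\frac{\phi(n_{l})}{\dT(l)}\ .
\]
Summed over the bonds, the right--hand side is $\sum_{j=0}^{k}\phi(n_{j})$. Thus, for
all $n$,
\begin{equation}\label{kappa}
\varkappa_{T}(n)\leq E\prod_{j=0}^{k}\e^{\phi(n_{j})}\ ,\qquad
E\doteq\prod_{\{j,l\}\in T}\exp\Bigl(-\frac{\phi(|x_{j}-x_{l}|/\sqrt{d})}{\dT(j,l)}\Bigr)\ .
\end{equation}
With this bound, the sum over $n\in N_{J}$ in (\ref{remainder}) factorizes:
\[
\Re_{T}(c)\leq E\sum_{\emptyset\neq J\subseteq\{1,\ldots,k\}}\ \prod_{j\in J}
\Bigl(c_{j}\sum_{p>m_{j}}\e^{\phi(p)}f(p,m_{j})\Bigr)\prod_{j\in J^{c}}\e^{\phi(m_{j})}\ .
\]
In case (i), the sum over $p$ is at most
$\Vert\mathbf{u}_{\cdot,m_{j}}\Vert_{\ell^{1}(\mathbb{N})}$, and
$E\leq d^{\varsigma k/2}E_{T}^{\mathrm{pol}}$ because $1+r/\sqrt{d}\geq(1+r)/\sqrt{d}$.
In case (ii), it is at most $\mathbf{C}_{m_{j}}\e^{-\varsigma m_{j}}/(\e^{\varsigma}-1)$,
and $E=E_{T}^{\mathrm{exp}}$.
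\end{proof}

We close with the form of the bounds used in response theory,
\cite[Corollary 4.12]{BP}, again with smaller constants and for time--dependent
interactions.

\begin{corollary}[Tree--decay bounds]
Let $t\geq0$ and $B_{0}\in\U_{\Lambda_{m_{0}}}$. For $j\in\{1,\ldots,k\}$, let
$|s_{j}-s|\leq t$ and $z_{j}\in\Lat$ with $|z_{j}|=1$. Set
\[
M\doteq\bigl[\tau_{s_{k},s}(a_{x_{k}}^{\ast}a_{x_{k}+z_{k}}),\ldots,
\tau_{s_{1},s}(a_{x_{1}}^{\ast}a_{x_{1}+z_{1}}),\chi_{x_{0}}(B_{0})\bigr]^{(k+1)}\ .
\]
\emph{(i)} Polynomial decay: If (\ref{poly}) holds for $q=1$, then
\[
\Vert M\Vert\leq\Vert B_{0}\Vert(1+m_{0})^{\varsigma}\,\mathbf{K}_{0}^{k}
\sum_{T\in\mathcal{T}_{k+1}}E_{T}^{\mathrm{pol}}\ ,\qquad
\mathbf{K}_{0}\doteq2d^{\frac{\varsigma}{2}}\bigl(2^{\varsigma}
+\gamma(t)\Vert\mathbf{u}_{\cdot,1}\Vert_{\ell^{1}(\mathbb{N})}\bigr)\ .
\]
\emph{(ii)} Exponential decay: If (\ref{expo}) holds for $q=1$, then
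\[
\Vert M\Vert\leq\Vert B_{0}\Vert\,\e^{\varsigma m_{0}}\,\mathbf{K}_{1}^{k}
\sum_{T\in\mathcal{T}_{k+1}}E_{T}^{\mathrm{exp}}\ ,\qquad
\mathbf{K}_{1}\doteq2\Bigl(\e^{\varsigma}
+\frac{\gamma(t)\mathbf{C}_{1}}{\e^{2\varsigma}-\e^{\varsigma}}\Bigr)\ .
\]
\end{corollary}

\begin{proof}
Apply Theorems \ref{thm I} and \ref{thm II} with $B_{j}=a_{0}^{\ast}a_{z_{j}}$,
$m_{j}=1$ and $c_{j}=\gamma(t)$ for $j\geq1$, noting that $\Vert B_{j}\Vert\leq1$. By
(\ref{kappa}), $\varkappa_{T}(m)$ is bounded by the term $J=\emptyset$ omitted from the
sums of Theorem \ref{thm II}. The sum over all $J$ is then evaluated by the
binomial formula.
\end{proof}

\end{document}
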